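\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[margin=3cm]{geometry}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\newtheorem*{introA}{Theorem \ref{thm_product}}
\newtheorem*{introB}{Theorem \ref{thm_main}}
\newtheorem*{introC}{Corollary \ref{cor_main}}
\def\S{\mathcal S}\def\N{\mathcal N}\def\HH{\mathcal H}\def\P{\mathcal P}
\def\Q{\mathbb Q}\def\Z{\mathbb Z}\def\K{\mathbb K}\def\T{\mathbb T}
\def\Ab{\mathsf A}\def\Tor{\operatorname{Tor}}

\begin{document}

\begin{center}\Large Kauffman bracket skein modules of graph manifolds\\ and of links of surface singularities\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
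\end{center}

\begin{abstract}
We determine the composition factors of the Kauffman bracket skein module of $\Sigma\times S^1$ over its boundary, for every compact orientable surface $\Sigma$ with boundary. From them we derive a closed formula for $\dim\S(M,\Q(A))$ when $M$ is a plumbed 3-manifold, with arbitrary graph and arbitrary genera, for which certain minors of the plumbing matrix do not vanish. The formula covers all links of normal surface singularities and all mapping tori of positive multitwists.
\end{abstract}

The \textbf{Kauffman bracket skein module} $\S(M)$ of an oriented 3-manifold $M$ is the $\Q(A)$-vector space spanned by isotopy classes of framed links in $M$, subject to
\[ \text{(K1): } L_\times=AL_0+A^{-1}L_\infty,\qquad\qquad \text{(K2): } L\sqcup\bigcirc=(-A^2-A^{-2})L. \]
Gunningham, Jordan and Safronov proved that it is finite dimensional when $M$ is closed \cite{GJS}. Their proof does not give the dimension. Among manifolds built from Seifert pieces, the main computations are the following.
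\begin{itemize}
\item Lens spaces and $S^1\times S^2$ \cite{HP1,HP2}.
\item Products $\Sigma_g\times S^1$, where the dimension is $2^{2g+1}+2g-1$ \cite{GM,DW}.
\item Torus bundles over the circle \cite{Kin}.
\item Non-Haken Seifert manifolds with reduced character scheme \cite{DKS}.
\end{itemize}
For a general closed manifold, sheaf-theoretic Floer homology gives a lower bound \cite{GS}.

To go beyond geometric manifolds one has to glue along tori, and so to understand manifolds with boundary. Detcherry conjectured that $\S(M)$ is finitely generated over $\S(\partial M)$ \cite{Det}. Aranda and Ferguson proved this for Seifert manifolds with orientable base \cite{AF}. General finiteness theorems were later obtained by Belletti and Detcherry \cite{BD} and by Jordan and Romaidis \cite{JR}. Finiteness alone does not allow one to compute a gluing, and Aranda and Ferguson asked for lower bounds to set against their generating sets. Our first result gives the exact size of the module of the basic Seifert piece. Let $\Sigma_{g,n}$ be the orientable surface of genus $g$ with $n\geq1$ boundary circles.

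\begin{introA}
Over the skein algebra of its boundary, $\S(\Sigma_{g,n}\times S^1)$ has length $2^{n-1}(2^{2g+1}+4g+n-5)+3$, with explicit composition factors.
\end{introA}

Let $\Gamma$ be a finite connected graph with at least one edge. Loops and multiple edges are allowed. Give each vertex $v$ a genus $g_v\geq0$ and an Euler number $b_v$, and give each edge a sign. Plumbing the corresponding circle bundles over oriented surfaces produces a closed 3-manifold $M(\Gamma)$ \cite{Neu}. For an arbitrary function $\sigma$ from the edges to $\{\pm1\}$, let $B^\sigma$ be the symmetric matrix of the form
\[ \sum_v b_vz_v^2+2\sum_{e=uv}\sigma(e)z_uz_v, \]
and let $B^\sigma_U$ be its principal submatrix on a set $U$ of vertices. A \textbf{node} is a vertex that has positive genus, has valence at least three, or lies on a cycle. We call $\Gamma$ \textbf{regular} if $\det B_U^\sigma\neq0$ for all $\sigma$ whenever the complement of $U$ is a non-empty set of nodes. For a fixed graph this excludes finitely many hypersurfaces of Euler numbers.

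\begin{introB}
If $\Gamma$ is regular, then $\dim\S(M(\Gamma))$ is given by the finite state sum \eqref{eq_main}, whose terms involve only the genera, the matrices $B^\sigma_U$, and signs.
\end{introB}

\begin{introC}
Formula \eqref{eq_main} applies to the link of every normal complex surface singularity, and to the mapping torus of every non-empty product of positive Dehn twists along disjoint curves. For the $n$-th power of a non-separating twist of a closed surface of genus $g$, with $n,g\geq1$, the dimension is
\[ (2^{2g}-3)\left(\lfloor n/2\rfloor+1\right)+4(g-1)n+(2^{2g-1}+1)\gcd(n,2)+2. \]
\end{introC}

We glue by means of the description of the skein category of the torus due to Gunningham, Jordan and Vazirani \cite{GJV}. Kinnear used it for torus bundles \cite{Kin}, and Lemma \ref{lem_pairing} extends his orbit count. Detecting skeins by evaluating them against colored cores is an idea taken from \cite{FGL,GM}. The main new point is a non-split extension in the module of $\Sigma_{0,3}\times S^1$, which makes gluing along matching fibers exact. We do not treat non-orientable bases. For graphs that are not regular our filtration can have non-zero connecting maps, and we do not compute them.

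\textbf{Outline of the work.} Section \ref{sec_prelim} sets up the gluing formalism and the simple modules that occur. Section \ref{sec_planar} treats planar surfaces, and Section \ref{sec_genus} adds genus and proves Theorem \ref{thm_product}. Section \ref{sec_graph} states and proves the formula for closed manifolds.

\section{Preliminaries}\label{sec_prelim}

We extend scalars to an algebraic closure $\K$ of $\Q(A)$. Tangles in $\Sigma\times S^1$ are drawn as \textbf{arrow diagrams} in $\Sigma$, where an arrow records a passage around the fiber \cite{DM}. By (K1), diagrams without crossings span the skein module. The fiber is called $h$ and the boundary curves of $\Sigma$ are called $c_i$. They are oriented so that $c_i\cdot h=1$.

For an oriented torus $T$, let $\T$ be the algebra with basis $e_u$, $u\in H_1(T)$, and product $e_ue_{u'}=A^{u\cdot u'}e_{u+u'}$. Let $\HH=\T\rtimes\langle w\rangle$, where $w^2=1$ and $we_uw=e_{-u}$. We write $x=e_c$ and $y=e_h$, so $xy=A^2yx$. Frohman and Gelca identify $\S(T)$ with the $w$-invariants of $\T$, a simple curve of class $u$ being $e_u+e_{-u}$ \cite{FG}. This algebra is generated by the curves $c$ and $h$. The algebra $\HH$ is simple and Noetherian, so taking $w$-invariants is a Morita equivalence from $\HH$ to $\S(T)$ (see \cite{Kin}). We always regard $\S(T)$-modules as $\HH$-modules in this way.

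Now put one framed point on $T$, and let $Y_u$ be the braid moving it along $u$ with constant framing. By (K1), a simple curve of class $u$ beside the strand equals
\begin{equation}\label{eq_dot}
AY_u+A^{-1}Y_u^{-1}\qquad\text{or}\qquad A^{-1}Y_u+AY_u^{-1},
\end{equation}
according to the side on which it lies. The two positions are isotopic around the torus, so $Y_u^2=1$. By \cite[Theorem 6.1]{GJV}, the endomorphism algebra of the one-point object is the group algebra of $H_1(T;\Z/2)$, with basis the $Y_u$. By the same theorem, every object of the skein category of $T$ is a retract of a sum of copies of the empty object and the one-point object.

Let $X$ be a compact oriented 3-manifold bounded by tori, possibly disconnected. Mark one point on some of these tori, and choose a character $\chi_i\colon H_1(T_i)\to\{\pm1\}$ for each marked torus. Let $\N(X;\chi)$ be the summand of the relative skein module on which the $Y_u$ act by these characters. It has an action of $\HH$ for each unmarked torus. When nothing is marked we write $\N(X)$, and we put $\N_{g,n}=\N(\Sigma_{g,n}\times S^1)$.

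\begin{prop}\label{prop_glue}
Let $X'$ be obtained from $X$ by gluing two boundary tori to a torus $T$. Let $G=H_1(T)\rtimes\Z/2$ act by $e_u\otimes e_{-u}$ and $w\otimes w$. Then
\[ \N(X';\chi)\cong H_0\big(G;\N(X;\chi)\big)\ \oplus\bigoplus_{\psi\colon H_1(T)\to\{\pm1\}}\N(X;\chi,\psi,\psi). \]
The first term is spanned by the tangles meeting $T$ an even number of times, and the second by the others.
\end{prop}
\begin{proof}
The skein module of $X'$ is the coend of the relative skein modules of $X$ over the skein category of $T$ \cite{Wal,GJS}. It can be computed on the two generating objects, between which there are no morphisms. The empty object gives the first term and the one-point object gives the second.
\end{proof}

We call these the \textbf{even} and \textbf{odd} terms. If the two tori act on separate modules $N$ and $N'$, then $H_*(G;N\otimes N')=\Tor^{\HH}_*(N,N')$. When the gluing is \textbf{fiberwise}, sending $h$ to $h$ and $c$ to $-c$, we denote $\Tor_0$ by $N\circ N'$.

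\subsection{Relations between Gaussian modules}

For $n$ tori put $H=\bigoplus H_1(T_i)$, $\HH_n=\HH^{\otimes n}$, $W=\langle w_1,\dots,w_n\rangle$ and $w_0=w_1\cdots w_n$.

\begin{defn}[Gaussian modules]
Let $L\subset H$ be a coset of a primitive Lagrangian sublattice $\Lambda$, and let $\tau\colon L\to\{\pm1\}$ be an affine map. The \textbf{Gaussian module} of $(L,\tau)$ is generated by a vector $\xi$ with the relations $e_uw_0\xi=\tau(u)\xi$ for $u\in L$.
\end{defn}

This module is induced from a one-dimensional module over the subalgebra spanned by the group $\Lambda\sqcup Lw_0$. It is therefore a direct sum of \textbf{sheets} $\T^{\otimes n}w\xi$, for $w\in W/\langle w_0\rangle$. Each sheet is a simple $\T^{\otimes n}$-module with a basis $e_\alpha w\xi$, $\alpha\in H/w\Lambda$. The function $\tau$ descends to the image $\bar L$ of $L$ in $H/2H$. We need two families.
\begin{itemize}
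\item The module $\Ab_n$ has $L=\Lambda=\langle h_i-h_j,\ \sum c_i\rangle$ and $\tau=(-1)^{n(1+a)}$, where $a$ is the coefficient of $\sum c_i$. Its relations are $y_i\xi=y_j\xi$ and $x_1\cdots x_n\xi=w_0\xi=(-1)^n\xi$. It is simple, because its sheets are pairwise non-isomorphic. The solid torus and the thickened torus give $\N_{0,1}=\Ab_1$ and $\N_{0,2}=\Ab_2$.
\item For $\rho\in\{0,1\}$ and $\zeta,s\in\{\pm1\}$, the simple $\HH$-module $V(\rho,\zeta,s)$ has
\begin{equation}\label{eq_tau}
L=\rho c+\Z h,\qquad \tau(\rho c+bh)=(-1)^{(1+\rho)(1+b)}s\,\zeta^b.
\end{equation}
The eigenvalues of $y$ on it are simple. They form the set $-\zeta A^{2\Z}$ if $\rho=0$, and the set $\zeta A^{1+2\Z}$ if $\rho=1$. For $\mathbf s=(s_1,\dots,s_n)$ we put $V(\rho,\zeta,\mathbf s)=\bigotimes_iV(\rho,\zeta,s_i)$.
\end{itemize}
The module $I(\lambda)=\HH/\HH(y-\lambda)$ is $V(\rho,\zeta,+)\oplus V(\rho,\zeta,-)$ if $\lambda$ is one of the eigenvalues just listed. For any other $\lambda\in\K^*$ it is simple.

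In the next lemma $N$ and $N'$ are outer tensor products of Gaussian modules, over the same $n$ tori with opposite orientations. We write $L,\Lambda,\tau$ for the products of the data of the factors of $N$, and $W_N\subset W$ for the group generated by the elements $w_0$ of those factors.

\begin{lem}\label{lem_pairing}
Suppose that $W_N\cap W_{N'}=\{1,w_0\}$. Then $\Tor^{\HH_n}_*(N',N)$ has one summand for each $w\in W/W_NW_{N'}$. Put $Q=H/(w\Lambda+\Lambda')$.
\begin{enumerate}[label=(\roman*)]
\item If $Q$ is finite, the summand lies in degree zero and has dimension
\[ \frac12\Big(|Q|+\sum_{u\in\bar L\cap\bar L'}\tau(u)\tau'(u)\Big). \]
\item If $L=\Lambda$, $L'=\Lambda'$, and $\tau=\tau'$ on $\bar L\cap\bar L'$, then the dimension of the summand in degree zero is the number of orbits of $\pm1$ on the torsion subgroup of $Q$.
\end{enumerate}
\end{lem}
\begin{proof}
The module $N'$ is induced from a subgroup $D'\subset H\rtimes W$, so $\Tor$ is the homology of $D'$ with coefficients in a twist of $N$. The orbits of $D'$ on the sheets of $N$ are indexed by $W/W_NW_{N'}$, and the stabilizer of a sheet is $\Lambda'\sqcup L'w_0$. By Shapiro's lemma, each summand is the homology of this stabilizer in one sheet. Replacing $L$ by $wL$, we may assume that $w=1$.

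In case (i) the sheet is free over $\Lambda'$. Hence there is no higher homology, and the $\Lambda'$-coinvariants have a basis $e_\alpha\xi$, $\alpha\in Q$. We need the trace of the remaining involution, which permutes the lines of this basis. It fixes the line of $\alpha$ exactly when $2\alpha=u'-u$ with $u\in L$ and $u'\in L'$. In that case $e_{u'}w_0e_\alpha=e_\alpha e_uw_0$, so the diagonal entry is $\tau(u)\tau'(u')$. Since $\Lambda$ and $\Lambda'$ are primitive and meet in zero, $\alpha\mapsto u\bmod 2$ is a bijection from the fixed lines to $\bar L\cap\bar L'$. This proves (i).

In case (ii), an element $\lambda\in\Lambda\cap\Lambda'$ acts on the line of $e_\alpha\xi$ by $A^{2\lambda\cdot\alpha}$. The line survives in the $\Lambda'$-coinvariants exactly when $\alpha$ is orthogonal to $\Lambda\cap\Lambda'$, that is, when $\alpha$ is torsion in $Q$. The involution sends $\alpha$ to $-\alpha$, and by the computation above it acts by $+1$ on each fixed line.
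\end{proof}

\begin{lem}\label{lem_rules}
The following hold for a fiberwise gluing along one torus. All higher $\Tor$ groups that are not mentioned vanish.
\begin{enumerate}[label=(\roman*)]
\item $\Ab_n\circ\Ab_m=\Ab_{n+m-2}$ for $n\geq2$.
\item $\Ab_n\circ V(\rho,\zeta,s)=\bigoplus V(\rho,\zeta,(s_1,\dots,s_{n-1}))$, summed over $s_1\cdots s_{n-1}=s$. For $n=1$ this means $\K$ if $s=+$, and $0$ if $s=-$.
\item For $V(\rho,\zeta,s)$ and $V(\rho',\zeta',s')$, all $\Tor$ groups vanish unless $(\rho,\zeta)=(\rho',\zeta')$. In that case $(\Tor_0,\Tor_1)$ is $(\K,0)$ if $s=s'$, and $(0,\K)$ if $s\neq s'$.
\end{enumerate}
\end{lem}
\begin{proof}
For $n\geq2$ the module $\Ab_n$ is free over its last copy of $\HH$. By its defining relations, $\Ab_n\circ N$ is induced from $N$, where $y_i$, $x_1\cdots x_{n-1}$ and $w_1\cdots w_{n-1}$ act on $N$ by $y$, $(-1)^nx$ and $(-1)^nw$. This gives (i). In (ii), the generator is a joint eigenvector of the $y_i$. The commuting involutions $(-1)^{1+\rho}x_i^\rho w_i$ preserve its eigenspace, and the only further relation says that their product acts on the generator by $s$. Diagonalizing them gives (ii) for $n\geq2$. The case $n=1$ is Lemma \ref{lem_pairing}(i).

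In (iii) we compute the homology of an infinite dihedral group. The homology of its translation subgroup consists of the cokernel and the kernel of an operator $y-\lambda$ on the second module. Both are lines if $(\rho,\zeta)=(\rho',\zeta')$, and both vanish otherwise. The reflection acts by $ss'$ in degree zero and by $-ss'$ in degree one.
\end{proof}

Call an $\HH_n$-module \textbf{vertical} if, for all $i\neq j$, every vector is killed by a product of operators $y_i-A^{2k}y_j^{\pm1}$. This holds for every module whose composition factors are of the form $\Ab_n$ or $V(\rho,\zeta,\mathbf s)$. In a vertical module, the vectors killed by a non-zero polynomial in $y_i$ form a submodule that does not depend on $i$. We call it the \textbf{torsion} submodule. The module $\Ab_n$ is torsion-free and the modules $V(\rho,\zeta,\mathbf s)$ are torsion.

\begin{lem}\label{lem_flat}
Consider fiberwise gluings of vertical modules.
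\begin{enumerate}[label=(\roman*)]
\item If $C$ is torsion, then $\Tor_2(C,N)=0$ for all $N$, and $\Tor_1(C,N)=0$ for all torsion-free $N$.
\item If $F$ is a torsion-free $\HH_n$-module with $n\geq2$, then $\Tor_1(F,N)=0$ for all $N$. If $N$ is torsion-free, then so is $F\circ N$.
\end{enumerate}
\end{lem}
\begin{proof}
The groups $\Tor^\HH$ are summands of the groups $\Tor^\T$. As a $\T$-module, $C$ is a directed union of iterated extensions of modules $\T/\T(y-\lambda)$. For such a module, $\Tor_*$ is the homology of $y-\lambda\colon N\to N$. This proves (i).

For (ii), glue along the last torus and embed $F$ in its localization $\tilde F=\K(y_1)\otimes_{\K[y_1]} F$. The operator $y_n$ is locally finite over $\K(y_1)$, with eigenvalues $A^{2k}y_1^{\pm1}$. The group generated by $x_n$ and $w_n$ permutes the generalized eigenspaces simply transitively. Hence $\tilde F=\HH\otimes_{\K[y_n^{\pm1}]}F_0$ for one of them, $F_0$. Non-zero polynomials in $y_n$ are invertible on $F_0$, so $\tilde F$ is flat over $\HH$. Now apply (i) to $C=\tilde F/F$. We get $\Tor_1(F,N)=\Tor_2(C,N)=0$. If $N$ is torsion-free, then $F\circ N$ embeds in $\tilde F\circ N$, which is a vector space over $\K(y_1)$.
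\end{proof}

\section{Planar case}\label{sec_planar}

We begin with $\P=\N_{0,3}$. The \textbf{main idea} is to represent it by functions on $\Z^3$, the empty link becoming the Clebsch--Gordan multiplicity.

\begin{prop}\label{prop_pants}
The module $\P$ is torsion-free, and there is an exact sequence
\[ 0\to\Ab_3\to\P\to\bigoplus_{\zeta=\pm1}V(0,\zeta,(-,-,-))\to0. \]
The generator $\xi$ of $\Ab_3$ can be scaled so that
\begin{equation}\label{eq_pole}
(y_3-y_3^{-1})\,\emptyset=-(1+w_1)(1+w_2)\,\xi.
\end{equation}
\end{prop}
\begin{proof}
Every simple closed curve in $\Sigma_{0,3}$ is trivial or boundary parallel, so $\emptyset$ generates $\P$. The fibers on the three boundary tori are isotopic, so $(y_i-y_j)(y_i-y_j^{-1})\emptyset=0$. Thus $\P$ is vertical.

\textbf{Step 1: an evaluation map.} Let $\HH_3$ act on functions $f\colon\Z^3\to\K$ as follows. The element $x_i$ multiplies by $-A^{-2a_i}$, the element $y_i$ replaces $a_i$ by $a_i+1$, and $w_i$ changes the signs of both $a_i$ and $f$. Fill $\Sigma_{0,3}\times S^1$ to $S^2\times S^1$. The skein module of the latter is $\K\emptyset$, and a fiber colored by the Chebyshev polynomial $S_j$ of the second kind vanishes in it for $j>0$ \cite{HP2}. Given a link and $a_1,a_2,a_3>0$, add the three cores colored by $S_{a_i-1}$ and evaluate. Extend the result to a function that is odd in each $a_i$. This map intertwines the actions of the curves $c_i$ and $h_i$, so it induces a homomorphism from $\P$ to the module of functions. Let $\P'$ be its image.

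\textbf{Step 2: the structure of $\P'$.} For positive $a_i$, the image $f$ of $\emptyset$ equals $1$ if $a_1+a_2+a_3$ is odd and the triangle inequalities hold, and equals $0$ otherwise. Let $\theta(j)$ be the sign of $j$ for odd $j$, and $0$ for even $j$. Then
\[ f(a)=-\frac12\sum_{\epsilon_1,\epsilon_2=\pm1}\epsilon_1\epsilon_2\,\theta(\epsilon_1a_1+\epsilon_2a_2+a_3). \]
The indicator function $\xi$ of the plane $a_1+a_2+a_3=0$ satisfies the relations of $\Ab_3$, so it generates a copy of this simple module. Since $\theta(j+1)-\theta(j-1)=2\delta_{j,0}$, equation \eqref{eq_pole} holds for $f$, and $(y_i-y_3)f\in\Ab_3$. In particular $\Ab_3\subset\P'$.

Put $f_\zeta=(1-\zeta y_3)f$. Modulo $\Ab_3$ we have $y_if_\zeta=-\zeta f_\zeta$ and $w_if_\zeta=f_\zeta$. These are the relations of $V(0,\zeta,(-,-,-))$. Each element of $\Ab_3$ is supported on finitely many planes. Away from finitely many planes, $f_\zeta$ is nowhere zero on one open cone and identically zero on another. Therefore $f_\zeta\notin\Ab_3$, which gives the exact sequence for $\P'$. A non-zero torsion submodule of $\P'$ would inject into $\P'/\Ab_3$. It would then contain an element of some $f_\zeta+\Ab_3$ that is an eigenfunction of all three shifts. Such a function is either zero or nowhere zero, a contradiction. So the proposition holds for $\P'$.

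\textbf{Step 3: injectivity.} Suppose that the kernel $K$ of $\P\to\P'$ is non-zero. It is finitely generated, so it has a simple quotient $S$, which is either torsion-free or torsion.

Fill the third torus along $c_3$. Then $\P\circ\Ab_1=\Ab_2$ is simple. By Lemma \ref{lem_rules}, $\P'\circ\Ab_1\neq0$ and $\Tor_1(\P',\Ab_1)=0$. Hence $K\circ\Ab_1=0$, and so $S\circ\Ab_1=0$. Suppose that $S$ is torsion-free. The sum of the kernels of the operators $y_3-A^{2k}y_1^{\pm1}$ on $S$ is then direct. It is a non-zero submodule, so it equals $S$. Thus $S=\HH\otimes_{\K[y_3^{\pm1}]}S_0$ with $S_0=\ker(y_3-y_1)$. As $\Ab_1$ is free of rank one over $\K[y^{\pm1}]$, we get $S\circ\Ab_1=S_0\neq0$. This is impossible.

So $S$ is torsion and contains a joint eigenvector of the $y_i$. It is therefore an outer tensor product of three simple summands of modules $I(\lambda_i)$. Fill the three tori with multiplicities $p_i=3,5,7$ so as to obtain the Brieskorn homology sphere $\Sigma(3,5,7)$. The filling of $I(\lambda_i)$ has dimension $p_i$. By Lemma \ref{lem_pairing}(i), that of a module $V(\rho,\zeta,s)$ has dimension $(p_i\pm1)/2$. Hence $S$, and with it $K$, has non-zero filling. By the same lemma, the three factors of $\P'$ have no higher $\Tor$ and contribute $1$, $6$ and $6$. It follows that $\dim\S(\Sigma(3,5,7))>13$. But Detcherry, Kalfagianni and Sikora proved that $\dim\S(\Sigma(p_1,p_2,p_3))=1+\frac14\prod(p_i-1)$ \cite[Section 1]{DKS}, which is $13$ here. Hence $K=0$.
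\end{proof}

\begin{lem}\label{lem_oddpants}
Mark the first two boundary tori of $\Sigma_{0,3}\times S^1$. The module with characters $\chi_1,\chi_2$ is zero unless $\chi_1(h)=\chi_2(h)$. If this common value is $\zeta$, the module is $V(1,\zeta,\chi_1(c_1)\chi_2(c_2))$.
\end{lem}
\begin{proof}
A diagram without crossings consists of an arc between the marked circles, unique up to twisting at its ends, and of curves in a collar of the third circle. So the straight arc generates the module. An arrow slides from one end of the arc to the other, which forces $\chi_1(h)=\chi_2(h)=\zeta$. By \eqref{eq_dot}, the fiber acts on the arc by $\zeta(A+A^{-1})$. Hence the module is a quotient of $I(\zeta A)=V(1,\zeta,+)\oplus V(1,\zeta,-)$.

Filling along $c_3$ gives a thickened torus, whose module is $\K$ if $\chi_1(c_1)=\chi_2(c_2)$ and $0$ otherwise. By Lemma \ref{lem_rules}(ii), the summand $V(1,\zeta,+)$ occurs exactly in the first case. Now choose a vertical annulus from the first torus to the third, missing the marked point, and multiply each tangle by $-1$ for each intersection with it. This automorphism changes the signs of $\chi_1(c_1)$ and of $x_3$, so it exchanges the two summands. Thus $V(1,\zeta,-)$ occurs exactly in the second case.
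\end{proof}

The module $\N_{g,n}$ is graded by the first homology modulo $2$ of the closed surface obtained by capping off $\Sigma_{g,n}$. Write $\N^\alpha_{g,n}$ for the summand of the class $\alpha$. Let $t(\mathbf s)$ be the number of minus signs in $\mathbf s$, and put
\begin{equation}\label{eq_mu}
\mu_g(0)=g,\qquad \mu_g(t)=g-1+\lceil t/2\rceil\quad(t>0).
\end{equation}

\begin{defn}
The surface $\Sigma_{g,n}$ is \textbf{standard} if the following hold.
\begin{enumerate}[label=(\alph*)]
\item $\Ab_n$ is a submodule of $\N^0_{g,n}$. The quotient has finite length, and its factors are the $V(0,\zeta,\mathbf s)$, with multiplicities $\mu_g(t(\mathbf s))$.
\item Every factor of the torsion submodule of $\N^0_{g,n}$ has $t(\mathbf s)=0$.
\end{enumerate}
\end{defn}

The disk, the annulus and the pair of pants are standard.

\begin{prop}\label{prop_standard}
If $\Sigma_{g,n}$ and $\Sigma_{g',n'}$ are standard and $n\geq2$, then $\Sigma_{g+g',n+n'-2}$ is standard. In particular all planar surfaces are standard.
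\end{prop}
\begin{proof}
Put $N=\N^0_{g,n}$ and $N'=\N^0_{g',n'}$. The gluing torus separates, so the new module is $N\circ N'$. Let $K,K'$ be the torsion submodules, and let $F=N/K$ and $F'=N'/K'$. Lemma \ref{lem_flat} gives $\Tor_1(F,N')=\Tor_1(K,F')=0$. Condition (b) and Lemma \ref{lem_rules}(iii) give $\Tor_1(K,K')=0$. So $\Tor_1(N,N')=0$. By Lemma \ref{lem_rules} we also have $\Tor_2(N,N')=0$. The multiplicities in $N\circ N'$ can therefore be computed factor by factor, as Euler characteristics.

The factor $\Ab_{n+n'-2}$ occurs once. It does not occur in the cokernel of $\Ab_n\circ\Ab_{n'}\to N\circ N'$, so this map embeds it. Next fix $\zeta$ and a sign vector with $t$ minus signs on the first side and $t'$ on the second. Let $\bar t,\bar t'\in\{0,1\}$ be their parities. The number $d(t)=\mu_g(t)-\mu_g(t+1)$ equals $-1$ if $t$ is even and positive, and $0$ otherwise. By Lemma \ref{lem_rules}, the multiplicity is
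\[ \mu_g(t+\bar t')+\mu_{g'}(t'+\bar t)+d(t)\,d(t'). \]
If $t$ or $t'$ is odd, both arguments are positive and the last term vanishes, so the sum is $g+g'-1+\lceil(t+t')/2\rceil$. If both are even, the sum is
\[ g+g'-2+\tfrac12(t+t')+\delta_{t,0}+\delta_{t',0}+(1-\delta_{t,0})(1-\delta_{t',0}). \]
In each case it equals $\mu_{g+g'}(t+t')$. This proves (a).

The same argument applies to $N\circ V(0,\zeta,+)$. There the multiplicity of a sign vector with $t$ minus signs is $1-\bar t+d(t)=\delta_{t,0}$, and likewise for $V(0,\zeta,+)\circ N'$. Hence all factors of $N\circ K'$ and $K\circ N'$ have only plus signs. The sum of these two modules surjects onto the kernel of $N\circ N'\to F\circ F'$. The target is torsion-free by Lemma \ref{lem_flat}, which proves (b).
\end{proof}

\section{Non-planar case}\label{sec_genus}

Diffeomorphisms of $\Sigma_{g,n}$ that fix the boundary act transitively on the non-zero classes $\alpha$. So the modules $\N^\alpha_{g,n}$ with $\alpha\neq0$ are all isomorphic.

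\subsection{The one-holed torus}

\begin{prop}\label{prop_torus}
The surface $\Sigma_{1,1}$ is standard, and $\N^\alpha_{1,1}=\bigoplus_\zeta V(1,\zeta,+)$ for $\alpha\neq0$.
\end{prop}
\begin{proof}
Glue the first two boundary circles of $\Sigma_{0,3}$ to a curve $\gamma$. By Lemma \ref{lem_oddpants}, the odd term in Proposition \ref{prop_glue} consists of two copies of $\bigoplus_\zeta V(1,\zeta,+)$. It is also the sum of the two modules $\N^\alpha_{1,1}$ with $\alpha\cdot\gamma=1$. This proves the second statement.

The even term is $E=H_0(G;\P)=\N^0_{1,1}\oplus\N^\gamma_{1,1}$, where $G$ is generated by $y_1y_2^{-1}$, $x_1x_2$ and $w_1w_2$. Proposition \ref{prop_pants} and Lemma \ref{lem_rules}(iii) give an exact sequence
\[ 0\to H_0(G;\Ab_3)\to E\to\bigoplus_\zeta V(0,\zeta,-)\to0. \]
The element $w_1w_2$ permutes the four sheets of $\Ab_3$ in two free orbits, those of $\xi$ and of $\xi'=w_1\xi$. We take coinvariants as in the proof of Lemma \ref{lem_pairing}.

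The first orbit gives a module with basis $y_3^k\xi$, $k\in\Z$, in which $x_3\xi=w_3\xi=-\xi$. This is $\Ab_1$. The second gives a module with basis $x_1^ky_3^j\xi'$, where $k\in\Z$ and $j\in\{0,1\}$, on which $y_3^2$ acts by $A^{2k}$. Since $w_3\xi'=-\xi'$, the vectors with $k$ even span $\bigoplus_\zeta V(0,\zeta,+)$. The vectors with $k$ odd give two factors with $\rho=1$. These must be the two factors of $\N^\gamma_{1,1}$. As $\mu_1(0)=\mu_1(1)=1$, condition (a) follows.

Let $F$ be the quotient of $E$ by its torsion. In $F$ we have $\xi'=0$, so \eqref{eq_pole} becomes $(y_3-y_3^{-1})\emptyset=-2\xi$. Since $\Ab_1$ is free over $\K[y_3^{\pm1}]$ on $\xi$, both $1$ and $-1$ are eigenvalues of $y_3$ on $F/\Ab_1$. This module is a quotient of $\bigoplus_\zeta V(0,\zeta,-)$, so both factors $V(0,\zeta,-)$ survive in $F$. This is condition (b).
\end{proof}

\subsection{The composition factors of $\S(\Sigma\times S^1)$}

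\begin{prop}\label{prop_odd}
Mark a non-empty set $O$ of boundary tori of $\Sigma_{g,n}\times S^1$. The module with characters $(\chi_i)_{i\in O}$ vanishes unless $|O|$ is even and all $\chi_i(h)$ have the same value $\zeta$. In that case put $s_i=\chi_i(c_i)$ for $i\in O$. The module is then the sum of $2^{2g}$ copies of each $V(1,\zeta,(s_i)_{i\notin O})$ for which $s_1\cdots s_n=1$.
\end{prop}
\begin{proof}
A tangle has an even number of endpoints, and the case of the annulus is clear. Otherwise, join two of the marked circles by a linear chain of pairs of pants. Choose it so that the third circle of each pair of pants is either an unmarked boundary circle, or bounds a one-holed torus, or bounds a pair of pants containing two further marked circles. By parity, the gluings along the chain are odd and those along the third circles are even.

By Lemma \ref{lem_oddpants}, the value $\zeta=\chi(h)$ is constant along the chain. A pair of pants across which $\chi(c)$ changes by the sign $s$ contributes $V(1,\zeta,s)$ at its third torus. Suppose that this is glued to a pair of pants with marked circles $i$ and $j$. By Lemma \ref{lem_rules}(iii), the result is $\K$ if $\chi_i(h)=\chi_j(h)=\zeta$ and $s=s_is_j$, and $0$ otherwise. Suppose instead that it is glued to $\N_{1,1}$. The factors with $\rho=0$ contribute no homology. The factor $\Ab_1$ and the three summands $\N_{1,1}^\alpha$ with $\alpha\ne0$ each contribute $\K$ if $s=+$, and $0$ if $s=-$. Summing over the characters along the chain gives the result.
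\end{proof}

\begin{thm}\label{thm_product}
For $n\geq1$, the module $\N_{g,n}$ has exactly the following composition factors, where $\zeta$ takes both values:
\begin{itemize}
\item $\Ab_n$, once, as a submodule;
\item $V(0,\zeta,\mathbf s)$ for every $\mathbf s$, with multiplicity $\mu_g(t(\mathbf s))$;
\item $V(1,\zeta,\mathbf s)$ for $s_1\cdots s_n=1$, with multiplicity $2^{2g}-1$.
\end{itemize}
Its length is $2^{n-1}(2^{2g+1}+4g+n-5)+3$.
\end{thm}
\begin{proof}
Attach $g$ one-holed tori to $\Sigma_{0,n+g}$. Propositions \ref{prop_standard} and \ref{prop_torus} show that $\Sigma_{g,n}$ is standard, which accounts for $\N^0_{g,n}$. If $g>0$, cut along a non-separating curve $\gamma$. By Proposition \ref{prop_odd}, the odd term consists of $2^{2g-1}$ copies of each $V(1,\zeta,\mathbf s)$ with $\prod s_i=1$. It is also the sum of the $2^{2g-1}$ isomorphic modules $\N^\alpha_{g,n}$ with $\alpha\cdot\gamma=1$. So each of the $2^{2g}-1$ non-zero classes contributes one copy. The length follows from $\sum_t\binom nt\lceil t/2\rceil=(n+1)2^{n-2}$.
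\end{proof}

\section{Graph manifolds}\label{sec_graph}

\subsection{States on a plumbing graph}

\begin{defn}
A \textbf{state} on $\Gamma$ consists of
\begin{itemize}
\item a non-empty set $Z$ of nodes, with labels $\rho_v\in\{0,1\}$ and $\zeta_v\in\{\pm1\}$ for $v\in Z$;
\item a sign $s_i$ for each half-edge $i$ at a vertex of $Z$;
\item a set $O$ of edges that has even valence at every vertex, and whose endpoints all lie in $Z$ and have $\rho=1$.
\end{itemize}
These must satisfy three conditions, in which $i$ and $j$ are the halves at $u$ and $v$ of an edge $uv$.
\begin{enumerate}[label=(S\arabic*)]
\item If $\rho_v=1$, the product of the signs at $v$ is $\zeta_v^{b_v}$.
\item If $u,v\in Z$, then $s_is_j=\zeta_u^{\rho_v}\zeta_v^{\rho_u}$.
\item If $uv\in O$, then $s_i=\zeta_v$ and $s_j=\zeta_u$.
\end{enumerate}
\end{defn}

For $v\in Z$, let $t_v$ be the number of minus signs at $v$. With $\mu$ as in \eqref{eq_mu}, put
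\[ m_v=\begin{cases}\mu_{g_v}(t_v)&\text{if }\rho_v=0,\\ 2^{2g_v}-1&\text{if $\rho_v=1$ and $v$ does not meet $O$},\\ 2^{2g_v}&\text{if $v$ meets $O$.}\end{cases} \]

Let $C$ be a component of the graph obtained by deleting $Z$. Let $[\sigma]$ run over $H^1(C;\Z/2)$, that is, over the edge signs of $C$ up to reversing all signs at a vertex. An edge $e$ from $C$ to $Z$ has an endpoint $v(e)\in C$, and it inherits labels $\rho_e,\zeta_e,s_e$ from its end in $Z$. Define $r\in(\Z/2)^C$ by $r_v=\sum_{v(e)=v}\rho_e$. Write $\bar B_C$ for the reduction of $B_C^\sigma$ modulo $2$, which does not depend on $\sigma$. Put
\[ n_C=\frac12\sum_{[\sigma]}\Bigg(|\det B_C^\sigma|+\sum_{\substack{a\in(\Z/2)^C\\ \bar B_Ca=r}}\ \prod_{e\text{ from $C$ to }Z}s_e\,\zeta_e^{\,a_{v(e)}}\Bigg). \]
Finally, let $n_\Gamma$ be the sum, over $[\sigma]\in H^1(\Gamma;\Z/2)$, of the number of orbits of $\pm1$ on the torsion subgroup of $\operatorname{coker}B^\sigma$.

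\begin{thm}\label{thm_main}
If $\Gamma$ is regular, then
\begin{equation}\label{eq_main}
\dim_{\Q(A)}\S(M(\Gamma))\ =\ n_\Gamma+\sum_{\text{\rm states}}\ \prod_{v\in Z}m_v\ \prod_{C}n_C.
\end{equation}
\end{thm}

\begin{cor}\label{cor_main}
Links of normal complex surface singularities have regular plumbing graphs. So do mapping tori of non-empty products of positive Dehn twists along disjoint curves. For the $n$-th power of a non-separating twist in genus $g$, with $n,g\geq1$, the dimension is
\[ (2^{2g}-3)\left(\lfloor n/2\rfloor+1\right)+4(g-1)n+(2^{2g-1}+1)\gcd(n,2)+2. \]
\end{cor}

\subsection{Proofs of Theorem \ref{thm_main} and Corollary \ref{cor_main}}

\begin{proof}[Proof of Theorem \ref{thm_main}]
The manifold $M(\Gamma)$ is a union of pieces $X_v=\Sigma_{g_v,d_v}\times S^1$, where $d_v$ is the valence. On the torus of a half-edge $i$ at $v$ we now use the basis $(c_i,h)$ in which $c_i$ is, up to sign, the fiber of the piece on the other side. A section of $X_v$ then has boundary curves $c_1+b_vh,c_2,\dots,c_{d_v}$. (The opposite sign convention for the $b_v$ does not change \eqref{eq_main}.) By \eqref{eq_tau}, this change of basis preserves the signs of the modules with $\rho=0$. For $\rho=1$, it turns the condition $\prod s_i=1$ of Proposition \ref{prop_odd} and Theorem \ref{thm_product} into (S1).

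Apply Proposition \ref{prop_glue} to every edge. We obtain a direct sum over the set $O$ of odd edges and over characters on them. A character on $uv$ is determined by its values $\zeta_u$ and $\zeta_v$ on the two fibers. The rule $s_i=\chi_i(c_i)$ is then (S3). Each summand is the space of coinvariants of $\bigotimes_v\N(X_v;\chi)$ under the product of the groups $G$ of the even edges.

Filter this tensor product by choosing a composition factor at each vertex. Let $Z$ be the set of vertices at which the factor is not $\Ab_{d_v}$. By Proposition \ref{prop_odd} and Theorem \ref{thm_product}, the set $Z$ consists of nodes, and a given system of labels occurs $\prod m_v$ times. By the K\"unneth formula, the homology of a layer is a tensor product over the even edges inside $Z$ and over the components $C$.

\textbf{An even edge $uv$ inside $Z$.} We pair $V(\rho_u,\zeta_u,s_i)$ with $V(\rho_v,\zeta_v,s_j)$. The two fibers span the homology of the torus, so $Q=0$ in Lemma \ref{lem_pairing}. The set $\bar L\cap\bar L'$ is the single point $\rho_uh_v+\rho_vh_u$, where $\tau\tau'=s_is_j\zeta_u^{\rho_v}\zeta_v^{\rho_u}$ by \eqref{eq_tau}. So the homology is $\K$ in degree zero if (S2) holds, and it vanishes otherwise.

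\textbf{A component $C$.} We pair $N=\bigotimes_{v\in C}\Ab_{d_v}$ with a module $N'$ that has two kinds of factors. Each edge of $C$ gives the diagonal bimodule, which is Gaussian with $\tau=1$. Each edge $e$ from $C$ to $Z$ gives $V(\rho_e,\zeta_e,s_e)$. Since $C$ is connected, $W_N\cap W_{N'}=\{1,w_0\}$ and $W/W_NW_{N'}\cong H^1(C;\Z/2)$.

The group $Q$ is generated by the fibers $h_v$, with the relations $b_vh_v+\sum_ic_i=0$. Here $c_i=0$ on an edge to $Z$, and $c_i=\sigma(e)h_u$ on an edge $e=uv$ of $C$. Reflecting one half of $e$ reverses $\sigma(e)$. Hence $Q=\operatorname{coker}B_C^\sigma$, and each class $[\sigma]$ occurs once.

An element of $\bar L$ has the form $\sum_v\sum_{i\text{ at }v}(a_vc_i+\beta_ih)$, with $\sum_{i\text{ at }v}\beta_i=b_va_v$. It lies in $\bar L'$ when $\beta_i=a_u$ on each edge $uv$ of $C$, and $\beta_i=\rho_e$ on each edge $e$ to $Z$. So $\bar L\cap\bar L'$ is the set of solutions of $\bar B_Ca=r$. Let $d'_v$ be the valence of $v$ inside $C$. By \eqref{eq_tau} and the definition of $\Ab_n$,
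\[ \tau\tau'=(-1)^{\kappa}\prod_es_e\,\zeta_e^{\,a_{v(e)}},\qquad \kappa=\sum_{v\in C}(1+a_v)(d'_v+r_v). \]
Put $a'_v=1+a_v$. Modulo $2$ we have $(\bar B_Ca')_v=b_v+d'_v+r_v$. Therefore $\kappa=a'\cdot\bar B_Ca'+\sum_vb_va'_v=0$, because $\bar B_C$ is symmetric with diagonal $(b_v)$.

If $Z\neq\emptyset$, regularity makes every $Q$ finite. By Lemma \ref{lem_pairing}(i), the component then contributes dimension $n_C$ in degree zero and nothing in higher degrees. If $Z=\emptyset$, then $C=\Gamma$ and $\tau\tau'=1$. By Lemma \ref{lem_pairing}(ii), the dimension in degree zero is $n_\Gamma$.

The only layer that can have higher homology is thus $\bigotimes_v\Ab_{d_v}$. It is a submodule, so we may place it at the bottom of the filtration. All connecting maps into $H_0$ then vanish, and the dimensions add up to \eqref{eq_main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_main}]
The link of a normal surface singularity is the plumbing on the graph of a good resolution \cite{Neu}. After a blow-up this graph has an edge. The matrix $B$ with all edge signs positive is negative definite \cite{Mum}. For every $\sigma$ and every real vector $z\neq0$ we have $z\cdot B^\sigma z\leq|z|\cdot B|z|<0$, where $|z|=(|z_v|)_v$. So all principal minors of $B^\sigma$ are non-zero.

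The mapping torus of $\prod_jt_{\gamma_j}^{n_j}$ with $n_j>0$ bounds, up to orientation, a neighborhood of a nodal fiber in a smooth complex surface fibered over a disk. Its plumbing graph is the dual graph of $\bigcup\gamma_j$, with the $j$-th edge divided into $n_j$ edges and with $b_v=-d_v$. Here $z\cdot B^\sigma z=-\sum_{e=uv}(z_u-\sigma(e)z_v)^2$. Since the graph is connected, this form is definite on every proper coordinate subspace. So the graph is regular.

For a single non-separating twist, $\Gamma$ is a cycle of length $n$. All $b_v$ equal $-2$, one vertex $v$ has genus $g-1$, and the others have genus $0$. Put $k=\lfloor n/2\rfloor+1$ and $\delta=\gcd(n,2)$. For one class $[\sigma]$, the torsion of the cokernel is $\Z/n$. For the other it is $\Z/4$ if $n$ is odd, and $(\Z/2)^2$ if $n$ is even. So $n_\Gamma=k+\delta+2$.

A state of non-zero weight with $O=\emptyset$ has $Z=\{v\}$, and the remaining chain has determinant $\pm n$. The states with $\rho_v=0$ have $m_v=g-1$ and contribute $4(g-1)n$ in total. Those with $\rho_v=1$ contribute $4(2^{2g-2}-1)k$. If $O$ is the whole cycle, condition (S1) says that the two neighbors of each vertex have the same $\zeta$. This gives $2\delta$ states, each of weight $2^{2g-2}$. Adding the four terms gives the formula.
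\end{proof}

\begin{remark}
Two known results that were not used above serve as checks. For $g=1$ the last formula gives $9+n/2$ for even $n$ and $6+(n-1)/2$ for odd $n$, as in \cite{Kin}. The manifold $\Sigma_g\times S^1$ is the plumbing on a single edge, with genera $g,0$ and Euler numbers $1,1$. For it, \eqref{eq_main} gives $1+2g+2(2^{2g}-1)$, as in \cite{GM,DW}.
\end{remark}

\end{document}
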